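\documentclass[reqno]{amsart}
\usepackage{amssymb,slashed}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sph}{\mathbb S}
\newcommand{\D}{\slashed{D}}
\newcommand{\cH}{\mathcal H}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Super-Liouville equations with bounded area]{Compactness for Super-Liouville Equations with Bounded Area on Closed Riemann Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On every closed spin surface of positive genus, the solutions of the super-Liouville equations with $\int e^{2u}\le\Lambda$ form a compact set in $C^\infty$. On the sphere the same holds up to conformal transformations. Nothing is assumed about the spinor or about the kernel of the Dirac operator. Harmonic spinors are handled by a variation of the whole bubble tree, constructed by resolution of singularities. Compactness persists under perturbation of the metric in genus one and two, but it can be lost in every higher genus.
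\end{abstract}
\maketitle

\section{Introduction}

Let $(M,g)$ be a closed connected Riemann surface of genus $\gamma$ with a spin structure. The super-Liouville functional of Jost, Wang and Zhou \cite{JWZ} is
\[
E(u,\psi)=\int_M\Big\{\frac12|\nabla u|^2+K_gu+\la(\D+e^u)\psi,\psi\ra-e^{2u}\Big\}dv ,
\]
where $u$ is a function, $\psi$ is a spinor and $K_g$ is the Gaussian curvature. Its critical points solve
\begin{equation}\label{SL}
\left\{\begin{array}{rcl}
-\Delta u&=&2e^{2u}-e^u|\psi|^2-K_g,\\
\D\psi&=&-e^u\psi
\end{array}\right.\qquad\text{in }M.
\end{equation}
Weak solutions are smooth \cite[Proposition 4.1]{JWZ}, so we only consider smooth ones.

The main theorem of \cite{JWZ} carries the alternative of Brezis and Merle \cite{BM} over to sequences of solutions satisfying the two bounds
\begin{equation}\label{two}
\int_Me^{2u_n}dv\le C,\qquad\int_M|\psi_n|^4dv\le C .
\end{equation}
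Along a subsequence, $u_n$ is bounded, or tends uniformly to $-\infty$, or blows up on a finite set. Jost, Wang, Zhou and Zhu \cite{JWZZ} then proved an energy identity for the spinors and showed that the blow-up value is $4\pi$. Consequently, under \eqref{two}, there is at most one blow-up point on the sphere and none in positive genus. The theory has been extended to conical singularities \cite{JZZ} and to a Dirichlet-chiral boundary \cite{LZ}, again under both bounds. For the opposite sign of the coupling term, Han and Zhou \cite{HZ} obtained a priori estimates for the spinor.

In this paper we assume only that the area of the metric $e^{2u}g$ is bounded,
\begin{equation}\label{area}
\int_Me^{2u}dv\le\Lambda .
\end{equation}
Our main result, Theorem \ref{main}, states that for every metric, every spin structure and every $\Lambda$:
\begin{enumerate}
\item[i)] \emph{if $\gamma\ge1$, the solutions of \eqref{SL} satisfying \eqref{area} form a compact set in $C^\infty$;}
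\item[ii)] \emph{if $\gamma=0$, they form a compact set up to conformal transformations.}
\end{enumerate}
In particular the second bound in \eqref{two} always follows from the first, and in positive genus only the first of the three alternatives occurs. Plane waves on a flat torus show that \eqref{area} cannot be omitted.

The difficulty comes from harmonic spinors. They exist for every odd spin structure and for some even ones. Write $\psi=H+\eta$, where $H$ is the harmonic part. An elliptic estimate bounds $\eta$ in $L^4$, so if $\ker\D=0$ one is back at \eqref{two}. For $H$ one only gets $\int e^u|H|^2\le C$. This allows $H_n$ to diverge while $u_n\to-\infty$ away from finitely many points. The Pohozaev identity at such a point then contains products of the large spinor $H_n$ with $\eta_n$, and the usual derivation of the value $4\pi$ breaks down. Moreover, a bubble need not have finite $L^4$ energy, and bubbles may cluster around zeros of $H_n$ at many scales.

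We do not compute blow-up values in this situation. Instead we vary all centers, scales and heights of the bubbles, together with $H_n$. The variation lengthens every neck, but it leaves the rescaled harmonic spinor on each bubble asymptotically unchanged. Such a variation exists because $\ker\D$ is a finite dimensional space of analytic objects, so that Hironaka's theorem \cite{Hir,A1} applies. For $\gamma\ge1$ the derivative of $E$ in this direction is positive, which is impossible at a solution. Differentiating an energy with respect to the scale of a bubble is a familiar idea, see for instance \cite{MRS}. Our point is that it can be done for an arbitrary tree without knowing the bubbles.

Finally, we ask whether compactness survives when $g$ is replaced by metrics $g_n\to g$. It does for $\gamma=1,2$ (Theorem \ref{stable}). But whenever $\dim_\C\ker\D_g\ge4$, as happens in every genus $\gamma\ge3$, there are $g_n\to g$ in $C^\infty$ and solutions on $(M,g_n)$ with
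\[
\int_Me^{2u_n}dv_{g_n}\to0,\qquad\int_M|\psi_n|^4dv_{g_n}\to\infty
\]
(Theorem \ref{unstable}). So the main theorem cannot follow from estimates that are locally uniform in the metric.

\section{Spinors}

We refer to \cite{Hit,A2,JWZ} for the following facts. We write $\la\cdot,\cdot\ra$ for the real part of the Hermitian metric on spinors, and $\chi=2-2\gamma$. If $g$ is replaced by $e^{2f}g$, we replace $u$ by $u-f$ and multiply all spinors by $e^{-f/2}$. This preserves \eqref{SL} and the space $\cH=\ker\D$.

Fix finitely many holomorphic charts onto $B_3\subset\C$ such that the discs $B_1$ cover $M$. In a chart we always use the representatives of $u$ and of spinors for the metric $|dz|^2$. Thus \eqref{SL} holds there with $K_g=0$ and
\[
\D(\psi_1,\psi_2)=2(\partial_{\bar z}\psi_2,-\partial_z\psi_1).
\]
After conjugating the first component, which is a real linear isometry, harmonic spinors become holomorphic maps into $\C^2$. Globally they are the pairs of holomorphic sections of the square root $L$ of the canonical bundle given by the spin structure. The degree of $L$ is $\gamma-1$. We set
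\[
h(g)=\dim_\C H^0(M,L)=\tfrac12\dim_\C\cH .
\]

Fix a norm on $\cH$. For $H\in\cH$, let $\tau_jH(x)=H^{(j)}(x)/j!$ be its Taylor coefficients in a chart, and put
\[
N(x,r)^2=\frac1{2\pi}\int_0^{2\pi}|H(x+re^{i\vartheta})|^2d\vartheta=\sum_{j\ge0}|\tau_jH(x)|^2r^{2j}.
\]

\begin{lm}\label{harm}
For $H\in\cH$, $x\in\overline B_1$, $0<r\le\frac12$ and $j\ge0$,
\[
|\tau_jH(x)|\le C\|H\|,\quad r^\gamma\|H\|\le CN(x,r),\quad \sup_{B_r(x)}(|H|+r|\nabla H|)\le CN(x,r).
\]
\end{lm}

\begin{proof}
The first inequality is Cauchy's estimate. A nonzero $H$ vanishes to order at most $\gamma-1$. By compactness, $\|H\|\le C\sum_{j\le\gamma}|\tau_jH(x)|$, which gives the second inequality. For the third, split the Taylor series at $j=\gamma$. The initial terms contribute at most $CN(x,r)$, and the tail at most $Cr^{\gamma+1}\|H\|$.
\end{proof}

\section{Properties of Solutions}

In this section and the next, $(u,\psi)$ satisfies \eqref{SL} and \eqref{area}. The positive constants $c,C$ depend only on $\Lambda$, the spin surface and the charts. Write
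\[
\psi=H+\eta,\qquad H\in\cH,\quad\eta\perp\cH\ \text{ in }L^2,
\]
and define the measure
\[
d\mu=(e^{2u}+e^u|H|^2+|\eta|^4)\,dv .
\]
It has the same expression in every chart, and
\begin{equation}\label{dom}
\big|2e^{2u}-e^u|\psi|^2\big|\,dv\le2\,d\mu .
\end{equation}
Since $e^u\psi=-\D\eta$, we have
\begin{equation}\label{orth}
\int_Me^u\la\psi,\phi\ra\,dv=0\qquad\text{for all }\phi\in\cH .
\end{equation}

\begin{lm}\label{basic}
We have $\int_Me^u|\psi|^2+\mu(M)\le C$ and $\int_Me^{2u}\ge c$. In each chart,
\begin{equation}\label{morrey}
\int_{B_r(x)}|\nabla u|\le Cr\qquad\text{whenever }B_r(x)\subset B_2 .
\end{equation}
\end{lm}

\begin{proof}
Integrating the first equation gives
\begin{equation}\label{GB}
2\int_Me^{2u}-\int_Me^u|\psi|^2=2\pi\chi .
\end{equation}
By the elliptic estimate on $\cH^\perp$ and the embedding $W^{1,4/3}\subset L^4$,
\[
\|\eta\|_4\le C\|e^u\psi\|_{4/3}\le C\Big(\int e^{2u}\Big)^{1/4}\Big(\int e^u|\psi|^2\Big)^{1/2}\le C .
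\]
Hence $\int e^u|\eta|^2$ and $\int e^u|H|^2$ are bounded. By \eqref{orth},
\[
\int e^u|\psi|^2=\int e^u\la\psi,\eta\ra\le C\Big(\int e^{2u}\Big)^{1/2}\int e^u|\psi|^2 .
\]
This bounds the area from below if $\psi\not\equiv0$. If $\psi\equiv0$, then \eqref{GB} forces $\chi=2$ and the area is $2\pi$. Finally $\|\Delta u\|_{L^1(M)}\le C$, and the Green function satisfies $|\nabla_xG(x,y)|\le C/\operatorname{dist}(x,y)$. Green's formula and Fubini's theorem give \eqref{morrey}.
\end{proof}

Next we recall the Pohozaev identity of \cite{JWZZ}, in cylindrical coordinates.

\begin{prop}
Let $r=e^t$, $B_r(x)\subset B_2$ and $U(t,\vartheta)=u(x+e^{t+i\vartheta})+t$. On $\partial B_r(x)$, with outer normal $\nu$,
\begin{equation}\label{poho}
\frac12\int_0^{2\pi}(1-U_t^2+U_\vartheta^2)\,d\vartheta=r^2\int_0^{2\pi}\big(e^{2u}+\la\nu\cdot\partial_r\psi,\psi\ra\big)\,d\vartheta .
\end{equation}
\end{prop}

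\begin{proof}
Note that $U_t=1+r\partial_ru$. The spinor $\phi=r\partial_r\psi$ solves $(\D+e^u)\phi=-e^uU_t\psi$. Pairing this with $\psi$ gives
\[
-\int_{B_r}e^u|\psi|^2U_t=\int_{\partial B_r}\la\nu\cdot\phi,\psi\ra .
\]
By the divergence theorem, $\int_{B_r}2e^{2u}U_t=r\int_{\partial B_r}e^{2u}$, and $-\int_{B_r}U_t\Delta u$ is the left side of \eqref{poho}. Now use the first equation.
\end{proof}

The following global identity will be our main tool. It uses only that $\psi=H+\eta$ with $H\in\cH$, and not that the splitting is orthogonal.

\begin{prop}\label{var}
Suppose that $g=|dz|^2$ on finitely many disjoint coordinate discs. Let $\sigma_0\in\R$, and let the vector field $X$ and the function $\sigma-\sigma_0$ be smooth and compactly supported in these discs. For any $\dot H\in\cH$ put
\begin{gather*}
\kappa=\dv X+2\sigma,\qquad Z_{ij}=\partial_iX^j-\tfrac12(\dv X)\delta_{ij},\\
R=\dot H+\nabla_XH+\tfrac12(\dv X+\sigma)H .
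\end{gather*}
Then, summing over repeated indices,
\begin{multline}\label{id}
2\pi\chi\sigma_0+\int_M\big(\nabla u\cdot\nabla\sigma-Z_{ij}\partial_iu\,\partial_ju\big)\\
=\int_M\kappa\big(e^{2u}-\tfrac12e^u\la\psi,\eta\ra\big)-2\int_Me^u\la\psi,R\ra+\int_MZ_{ij}\la\eta,e_i\cdot\partial_j\eta\ra .
\end{multline}
\end{prop}

\begin{proof}
Test the first equation with $\varphi=\sigma-X\cdot\nabla u$. Since $K_g=0$ on the discs, $\int(\nabla u\cdot\nabla\varphi+K_g\varphi)$ is the left side of \eqref{id}. Integration by parts gives $\int2e^{2u}\varphi=\int\kappa e^{2u}$ and
\begin{align*}
\int e^u|\psi|^2\varphi&=2\int e^u\la\psi,\nabla_X\psi+\tfrac12(\dv X+\sigma)\psi\ra\\
&=2\int e^u\la\psi,R\ra+\frac12\int\kappa e^u\la\psi,\eta\ra-2\int\la\D\eta,\nabla_X\eta+\tfrac14(\dv X)\eta\ra .
\end{align*}
Here we used \eqref{orth} for $\dot H$. Since $\D\nabla_X\eta=\nabla_X\D\eta+\partial_iX^je_i\cdot\partial_j\eta$ and $\D$ is self-adjoint,
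\[
2\int\la\D\eta,\nabla_X\eta\ra=\int\partial_iX^j\la\eta,e_i\cdot\partial_j\eta\ra-\int(\dv X)\la\eta,\D\eta\ra .
\]
Combining these formulas proves \eqref{id}.
\end{proof}

\section{Small Energy Estimates}

\begin{lm}\label{reg}
Let $B_r(x)\subset B_2$ and $m=\mu(B_r(x))\le\frac14$. Then $re^{u(x)}\le Cm^{1/2}$. Moreover, for every $k$, in the norm of $C^k(B_{1/2})$,
\begin{gather*}
\|u(x+r\,\cdot)-u(x)\|\le C_k,\qquad\|re^{u(x)/2}H(x+r\,\cdot)\|\le C_km^{1/2},\\
\|r^{1/2}\eta(x+r\,\cdot)\|\le C_km^{1/4}.
\end{gather*}
\end{lm}

\begin{proof}
The statement and \eqref{morrey} are invariant under conformal scaling, so let $B_r(x)=B_1$. Write $u=u_1+u_2$, with $u_1=0$ on $\partial B_1$ and $u_2$ harmonic. By \eqref{dom}, $\|\Delta u_1\|_1\le\frac12$. The inequality $\int_{B_1}\exp(2\pi|u_1|/\|\Delta u_1\|_1)\le C$ of \cite[Theorem 1]{BM} gives $\int e^{12|u_1|}\le C$. Also $\|\nabla u_1\|_1\le C$, so $\|\nabla u_2\|_1\le C$ by \eqref{morrey}. With $\ell=u_2(0)$ we obtain
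\[
\int_{B_{7/8}}e^{12|u-\ell|}\le C,\qquad e^\ell\le C\int_{B_{7/8}}e^ue^{\ell-u}\le Cm^{1/2}.
\]
The spinor $\tilde\psi=e^{\ell/2}\psi$ satisfies $|\tilde\psi|+|\D\tilde\psi|\le Ce^{|u-\ell|/2}e^{u/2}|\psi|$, and the right side is bounded in $L^{3/2}(B_{7/8})$. So $\tilde\psi$ is bounded in $W^{1,3/2}(B_{3/4})\subset L^6(B_{3/4})$. In the system
\[
-\Delta(u-\ell)=2e^{2\ell}e^{2(u-\ell)}-e^{u-\ell}|\tilde\psi|^2,\qquad\D\tilde\psi=-e^\ell e^{u-\ell}\tilde\psi ,
\]
the first right side is now bounded in $L^{12/5}(B_{3/4})$. Bootstrapping bounds $u-\ell$ and $\tilde\psi$ in $C^k(B_{2/3})$. The estimate for $H$ follows from Cauchy's estimate and $\int e^u|H|^2\le m$. The estimate for $\eta$ follows from $\|\eta\|_4\le m^{1/4}$ and $\D\eta=-e^{\ell/2}e^{u-\ell}\tilde\psi$.
\end{proof}

The next lemma shows that necks carry no curvature, however large $H$ may be.

\begin{lm}\label{neck}
There is $\e\in(0,\frac14]$, depending on the same data as $C$, with the following property. Let $x\in\overline B_1$ and $t_1<t_2\le\log\frac12$, and assume
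\[
\mu(\{e^{t_1}<|z-x|<e^{t_2}\})\le\e .
\]
Write $z=x+e^{t+i\vartheta}$, $U=u+t$ and $d(t)=\min(t-t_1,t_2-t)$. Let $\bar U(t)$ be the mean of $U$ in $\vartheta$. Then, where $d\ge1$,
\begin{equation}\label{grad}
|U_t|+|U_\vartheta|\le C,\qquad\|U_t-\bar U'\|_{L^2(d\vartheta)}+\|U_\vartheta\|_{L^2(d\vartheta)}\le Cd^{-1/2},
\end{equation}
and for $T\ge2$,
\begin{equation}\label{noneck}
\int_{\{d\ge T\}}\big(e^{2u}+e^u|H|^2+e^u|\psi|^2\big)\,dv\le CT^{-1/2}.
\end{equation}
\end{lm}

\begin{proof}
Let $I=\{d\ge1\}$ and $r=e^t$, and set
\[
P(t)=rN(x,r)^2=\sum_j|\tau_jH(x)|^2e^{(2j+1)t},\qquad Q=e^{\bar U}P .
\]
Apply Lemma \ref{reg} to the discs $B_{r/2}(z)$. On $I$ this gives the first estimate in \eqref{grad}, and
\[
e^{\bar U}\le C\e^{1/2},\quad Q\le C\e,\quad\int_IQ\,dt\le C\e,\quad r^{1/2}(|\eta|+r|\nabla\eta|)\le C\e^{1/4}.
\]
With Lemma \ref{harm} we get, for the Laplacian in $(t,\vartheta)$,
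\begin{equation}\label{lap}
|\Delta U|\le C(Q+\e^{1/2}e^{\bar U})\le C\e,\qquad r^2|\psi||\nabla\psi|\le C(P+\e^{1/2}).
\end{equation}
The Fourier coefficients of $F=U_t-iU_\vartheta$ satisfy $F_k'-kF_k=(\Delta U)_k$ and $F_0=\bar U'$. Integrate from $t+T$ if $k>0$ and from $t-T$ if $k<0$. For $d(t)\ge T+1$ we obtain
\begin{equation}\label{four}
\|F(t,\cdot)-\bar U'(t)\|_{L^2}\le Ce^{-T}+C\sup_{|s-t|\le T}\|\Delta U(s,\cdot)\|_\infty .
\end{equation}
The constants so far do not depend on $\e$.

\smallskip
\noindent{\it Step 1.} $e^{\bar U}\le Ce^{-d/4}$ on $I$.

By \eqref{dom}, the oscillation of $\bar U'$ on $I$ is at most $\e/\pi<\frac14$. So either $|\bar U'|\ge\frac14$ on $I$, and the claim is clear, or $|\bar U'|\le\frac12$ on $I$. Consider the second case. Choose $T_0$ large and then $\e$ small. By \eqref{four}, the left side of \eqref{poho} is at least $2$ where $d\ge T_0$, because $3\pi/4>2$. By \eqref{lap}, the right side is at most $CP+1$. We may assume $t_2-t_1\ge2T_0$, and then $P(t_1+T_0)\ge c$. Since $e^{-t}P$ is nondecreasing, $e^{\bar U}=Q/P\le Ce^{-(t-t_1)}$ for $t\in I$ with $t\ge t_1+T_0$. This proves the claim.

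\smallskip
\noindent{\it Step 2.} $\int_{\{d\ge T\}}Q\,dt\le CT^{-1/2}$.

We may assume $H\neq0$ and $t_2-t_1>2T$. Since $\log P$ is convex and $|\psi|^2\ge\frac12|H|^2-|\eta|^2$, the function $q=\log Q$ satisfies
\[
q''\ge\bar U''\ge cQ-Ce^{-d/4}.
\]
Choose $s_1\in[t_1+T/2,t_1+T]$ and $s_2\in[t_2-T,t_2-T/2]$ with $Q(s_i)\le C/T$. Put $\delta=T^{-1/2}$. Let $s_1'$ be the first point of $[s_1,s_2]$ where $q'\ge-\delta$, or $s_2$ if there is none. Let $s_2'$ be the last point of $[s_1',s_2]$ where $q'\le\delta$, or $s_1'$ if there is none. On the two outer intervals $Q$ decays exponentially at rate $\delta$ away from $s_1$ and $s_2$. So they contribute at most $(Q(s_1)+Q(s_2))/\delta\le C\delta$. If $s_1'<s_2'$, then
\[
c\int_{s_1'}^{s_2'}Q\le q'(s_2')-q'(s_1')+Ce^{-T/8}\le C\delta .
\]

Steps 1 and 2 imply \eqref{noneck}. As $P$ is nondecreasing and $\bar U'$ is bounded, $Q(t)\le C\int_t^{t+1}Q$ where $d(t)\ge2$. Hence $Q\le Cd^{-1/2}$ on $I$, and $|\Delta U|\le Cd^{-1/2}$ by \eqref{lap}. Taking $T=d(t)/2$ in \eqref{four} completes the proof of \eqref{grad}.
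\end{proof}

\section{Blow up behavior}\label{tree}

Let $(u_n,\psi_n)$ satisfy \eqref{SL} and \eqref{area}. We pass to subsequences freely and mostly omit the index $n$. We first arrange the concentration of the measures $\mu_n$ in a finite rooted tree, by the usual procedure (compare \cite{P}).

The root is denoted by $0$. Put $M_0=M$, let $\mu^0$ be the weak limit of $\mu_n$, and let $S_0$ be the set of its atoms of mass at least $\e$. Around the points of $S_0$ choose discs with disjoint closures, each inside the disc $B_1$ of one of our charts. Change $g$ conformally so that $g=|dz|^2$ on these discs, and transform $u,\psi,H,\eta$ accordingly. This affects neither $\mu_n$ nor the representatives in the charts. We set $x_0=0$ and $r_0=1$.

Every other vertex $v$ will have centers $x_v$ in one of these discs and radii $r_v\to0$. For such $v$ we put $M_v=\C$, with coordinate $y=(z-x_v)/r_v$. We let $\mu^v$ be the local weak limit of $\mu_n$ in this coordinate, and $S_v$ the set of its atoms of mass at least $\e$.

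For each vertex $v$ and each $p\in S_v$, of mass $m$, we define one child $w$ of $v$ and write $w'=v$. In the coordinate $y$ of $v$, choose a small $\delta>0$ with $\mu^v(\overline B_{2\delta}(p)\setminus\{p\})<\e/4$. Among the closed discs in $\overline B_{2\delta}(p)$ of $\mu_n$-mass at least $m-\e/2$, take one of least radius. In the coordinate $z$ call it $\overline B_{r_w}(x_w)$. Then
\begin{equation}\label{child}
\frac{r_w}{r_v}\to0,\qquad\frac{x_w-x_v}{r_v}\to p,\qquad\mu_n\big(B_{\delta r_v}(x_w)\setminus B_{r_w}(x_w)\big)\le\e ,
\end{equation}
and $\mu^w(\overline B_1)\ge\e/2$. By the minimality of $r_w$, every atom of $\mu^w$ has mass at most $m-\e/2$. Since $\mu_n(M)\le C$, the tree is finite.

For each $v$ fix $y_v\in M_v\setminus S_v$, and define
\begin{gather*}
c_v=u(x_v+r_vy_v),\qquad b_v=(r_ve^{c_v})^{1/2},\qquad u_v(y)=u(x_v+r_vy)-c_v,\\
H_v(y)=r_ve^{c_v/2}H(x_v+r_vy),\qquad\eta_v(y)=r_v^{1/2}\eta(x_v+r_vy).
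\end{gather*}
For the root, $x_0+r_0y$ means the point $y\in M$. In the coordinate $y$,
\begin{equation}\label{resc}
d\mu_n=\big(b_v^4e^{2u_v}+e^{u_v}|H_v|^2+|\eta_v|^4\big)dy,\qquad\D\eta_v=-b_ve^{u_v}(H_v+b_v\eta_v).
\end{equation}
The set $M_v\setminus S_v$ is connected. By Lemma \ref{reg} we may therefore assume that $b_v$ converges in $[0,\infty)$ and that $u_v,H_v,\eta_v$ converge in $C^\infty_{loc}(M_v\setminus S_v)$. By the maximum principle, $H_v$ converges locally uniformly on all of $M_v$. We mark the limits by a superscript $\infty$.

For large $T$ and then large $n$, the surface is the disjoint union of the necks and the bodies
\[
A_w(T)=B_{e^{-T}r_{w'}}(x_w)\setminus B_{e^Tr_w}(x_w),\qquad W_v(T)=B_{e^Tr_v}(x_v)\setminus\bigcup_{w'=v}B_{e^{-T}r_v}(x_w).
\]
For $v=0$ the disc $B_{e^Tr_v}(x_v)$ is replaced by $M$. In the coordinate of $v$, the body $W_v(T)$ stays in a compact subset of $M_v\setminus S_v$. By \eqref{child} and Lemma \ref{neck},
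\begin{equation}\label{nn}
\limsup_{n\to\infty}\int_{A_w(T)}\big(e^{2u}+e^u|H|^2+e^u|\psi|^2\big)\le CT^{-1/2}.
\end{equation}
For $w\ne0$ we set
\[
a_w=\lim_{n\to\infty}\frac1{2\pi}\int_{B_{\sqrt{r_wr_{w'}}}(x_w)}\big(2e^{2u}-e^u|\psi|^2\big).
\]

\begin{prop}\label{slope}
Let $w$ be the child of $v$ at $p\in S_v$.
\begin{enumerate}
\item[a)] We have $(c_w-c_v)/\log(r_v/r_w)\to a_w$, and
\[
\lim_{y\to\infty}\frac{u_w^\infty(y)}{\log|y|}=\lim_{y\to p}\frac{u_v^\infty(y)}{\log|y-p|}=-a_w .
\]
\item[b)] If $r_w/s\to0$ and $s/r_v\to0$, then $s\nabla u(x_w+sy)\to-a_wy/|y|^2$ in $L^2$ on the circles $|y|=\varrho$, uniformly for $1\le\varrho\le2$.
\item[c)] If $w$ has no children, then $a_w\ge1$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\bar u(r)$ be the mean of $u$ over $\partial B_r(x_w)$. By \eqref{nn} and the divergence theorem, $|r\bar u'(r)+a_w|\le CT^{-1/2}+o(1)$ on $A_w(T)$. By \eqref{grad}, $|u-\bar u|\le C$ there. For fixed $T$, the function $u-c_w$ is bounded on the inner boundary of $A_w(T)$, and $u-c_v$ is bounded on the outer one. Integrating in $r$ gives a). The second estimate in \eqref{grad} gives b).

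Suppose $S_w=\emptyset$ and $a_w<1$. Then $e^{u_w^\infty}\ge|y|^{-1}$ near infinity. Since $\mu^w$ is finite and $H_w^\infty$ is entire, \eqref{resc} forces $b_w^\infty=0$ and $H_w^\infty=0$. It also shows that $\eta_w^\infty$ is harmonic and lies in $L^4(\C)$, so $\eta_w^\infty=0$. Hence $\mu^w=0$, which contradicts $\mu^w(\overline B_1)\ge\e/2$.
\end{proof}

\section{Compactness Theorem}

We use Hironaka's theorem \cite{Hir} in the form stated in \cite{A1}. Let $\Phi\not\equiv0$ be real analytic near $\xi\in\R^d$. Then there are a connected neighborhood $V$ of $\xi$, a real analytic manifold $\tilde V$ and a proper analytic map $\Pi:\tilde V\to V$ with two properties. First, $\Pi$ is an isomorphism over $\{\Phi\neq0\}$. Second, each point of $\tilde V$ is the origin of analytic coordinates $y$ in which $\Phi\circ\Pi$ is a monomial times a unit, that is, times a nonvanishing analytic function. The image of $\Pi$ is closed and dense, so $\Pi$ is onto.

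\begin{lm}\label{res}
Let $\xi_n\to\xi$ in $\R^d$. Let $\mathcal F$ be a finite set of quotients $F=f_1/f_2$, where $f_1,f_2$ are real analytic near $\xi$ and $f_2(\xi_n)\ne0$. Along a subsequence there are vectors $\theta_n\in\R^d$ such that, for every $F\in\mathcal F$,
\[
dF(\xi_n)\theta_n=\lambda_n(F)F(\xi_n),\qquad\lambda_n(F)\to\lambda(F)\in\R .
\]
Moreover $|F(\xi_n)|$ tends to $0$, to a positive number, or to $\infty$, according as $\lambda(F)$ is negative, zero, or positive. In particular, $dF(\xi_n)\theta_n\to0$ if $F(\xi_n)$ is bounded.
\end{lm}

\begin{proof}
If $F\equiv0$, take $\lambda_n(F)=-1$. Apply Hironaka's theorem to the product of the functions $f_1f_2(f_1^2+f_2^2)$ over the other $F$. Lift $\xi_n$ to $\tilde\xi_n\in\tilde V$. By properness a subsequence converges, and we take coordinates $y$ as above at its limit.

By unique factorization, a factor of a monomial times a unit has the same form. Thus $f_1\circ\Pi=E_1y^\alpha$ and $f_2\circ\Pi=E_2y^\beta$ with units $E_i$. The exponents are comparable (compare \cite[Section 4]{BiM}). Indeed, remove the common factor of $y^\alpha$ and $y^\beta$, leaving $y^{\alpha'}$ and $y^{\beta'}$. The function $E_1^2y^{2\alpha'}+E_2^2y^{2\beta'}$ is a monomial times a unit, and no $y_k$ divides it. So it is a unit, and $\alpha'=0$ or $\beta'=0$.

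Hence $F\circ\Pi$ is a unit times $y^{\alpha-\beta}$, and the entries of $\alpha-\beta$ are all nonnegative or all nonpositive. Let $\theta_n$ be the image under $d\Pi$ of the vector $-\sum y_k\partial_{y_k}$ at $\tilde\xi_n$. The assertions hold with $\lambda(F)=-\sum_k(\alpha_k-\beta_k)$.
\end{proof}

\begin{thm}\label{main}
Let $(M,g)$ be a closed connected Riemann surface of genus $\gamma$ with any spin structure. Let $(u_n,\psi_n)$ be solutions of \eqref{SL} with $\int_Me^{2u_n}dv\le\Lambda$.
\begin{enumerate}
\item[i)] If $\gamma\ge1$, a subsequence converges in $C^\infty$ to a solution of \eqref{SL}.
\item[ii)] If $\gamma=0$, the same holds after pulling back $(u_n,\psi_n)$ by suitable conformal transformations of $M$.
\end{enumerate}
\end{thm}

\begin{proof}
We use the notation of Section \ref{tree}. It suffices to show that $S_0=\emptyset$. Indeed, then $u-c_0$, $b_0H$ and $\eta$ converge smoothly on $M$, and the lower bound for the area in Lemma \ref{basic} gives $b_0^\infty>0$. So suppose $S_0\ne\emptyset$. In Steps 1 to 4 we assume $\gamma\ge1$.

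\smallskip
\noindent{\it Step 1. Variation of the parameters.}

The points
\[
\xi_n=\big(H_0,\ (b_v)_v,\ (x_w)_{w\ne0},\ (r_w^{1/2})_{w\ne0}\big)
\]
converge in a finite dimensional real vector space. We regard $H=H_0/b_0$, $e^{c_v}=b_v^2/r_v$ and $H_v$ as functions of these parameters. For each $w$ with $a_w\neq0$, choose integers $k>0$ and $l$ with $l/k$ strictly between $a_w/2$ and $a_w$, and put
\[
F_w=e^{k(c_w-c_{w'})}(r_w/r_{w'})^l .
\]
Let $\mathcal F$ consist of the $F_w$ and the real components of
\begin{gather*}
b_v,\quad r_w,\quad x_w,\quad r_w/r_{w'},\quad(x_w-x_{w'})/r_{w'},\quad H_0,\quad H,\\
\tau_jH(x_w),\qquad\tau_jH_w(0)=r_w^{j+1/2}b_w\,\tau_jH(x_w)\qquad(0\le j\le\gamma).
\end{gather*}
Here $H_0$ and $H$ are expanded in a fixed basis of $\cH$. Harmonic spinors are analytic in the charts, so Lemma \ref{res} applies. A dot will denote the derivative at $\xi_n$ in the direction $\theta_n$. Set
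\[
\rho_v=\dot r_v/r_v,\qquad\sigma_v=\dot c_v,\qquad X_v(z)=\dot x_v+\rho_v(z-x_v),
\]
so that $\rho_0=0$ and $X_0=0$. By Lemma \ref{res}, $\rho_v$ and $\sigma_v$ converge, $\dot x_v\to0$, and
\begin{equation}\label{dots}
\lim\sigma_0\le0,\qquad(\rho_v+\sigma_v)b_v=2\dot b_v\to0,\qquad\frac{(X_w-X_{w'})(x_w)}{r_{w'}}\to0 .
\end{equation}
The first two statements hold because $b_v$ is bounded. The last expression is the derivative of the bounded quantity $(x_w-x_{w'})/r_{w'}$.

Since $r_w/r_{w'}\to0$, we have $\lim(\rho_{w'}-\rho_w)>0$. By Proposition \ref{slope} a), $F_w\to\infty$ if $a_w>0$, and $F_w\to0$ if $a_w<0$. Thus the limit of $k(\sigma_w-\sigma_{w'})-l(\rho_{w'}-\rho_w)$ has the sign of $a_w$. By the choice of $l/k$,
\begin{equation}\label{gain}
\Gamma_w:=\lim_{n\to\infty}\big[2a_w(\sigma_w-\sigma_{w'})-a_w^2(\rho_{w'}-\rho_w)\big]>0\qquad\text{if }a_w\ne0 .
\end{equation}
If $a_w=0$, the same formula gives $\Gamma_w=0$.

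\smallskip
\noindent{\it Step 2. Variation of the harmonic spinor.}

Put $R_v=\dot H+\nabla_{X_v}H+(\rho_v+\frac12\sigma_v)H$. By the chain rule,
\[
\dot H_v(y)=r_ve^{c_v/2}R_v(x_v+r_vy).
\]
We claim that
\begin{gather}
\dot H_v\to0\quad\text{locally uniformly on }M_v,\label{R1}\\
\sup_{B_r(x_w)}|R_w|\le CN(x_w,r)\qquad(w\neq0,\ 0<r\le\tfrac12).\label{R2}
\end{gather}
From now on the constants may depend on the sequence, but not on $n$ or $T$.

For the root, \eqref{R1} holds because $H_0$ is bounded. For $w\ne0$, the function $R_w$ is holomorphic, and
\begin{align*}
\tau_jR_w(x_w)&=\big(\tau_jH(x_w)\big)^{\displaystyle\cdot}+\big((j+1)\rho_w+\tfrac12\sigma_w\big)\tau_jH(x_w),\\
\big(\tau_jH(x_w)\big)^{\displaystyle\cdot}&=\tau_j\dot H(x_w)+(j+1)\dot x_w\,\tau_{j+1}H(x_w).
\end{align*}
For $j\le\gamma$, the first line and Lemma \ref{res} give $|\tau_jR_w(x_w)|\le C|\tau_jH(x_w)|$. That lemma also gives $\|\dot H\|\le C\|H\|$, so $|\tau_jR_w(x_w)|\le C(j+1)\|H\|$ for all $j$. By Lemma \ref{harm}, the terms with $j>\gamma$ contribute at most
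\[
Cr^{\gamma+1}\|H\|\le CrN(x_w,r)
\]
on $B_r(x_w)$. This proves \eqref{R2}. Now take $r=\varrho r_w$ with $\varrho$ fixed. Then $r_we^{c_w/2}N(x_w,r)$ is bounded, because $H_w$ converges. So the terms with $j>\gamma$ contribute $O(r_w)$ to $\dot H_w$ on $B_\varrho$. The Taylor coefficients of $\dot H_w$ with $j\le\gamma$ tend to zero, since they are derivatives of bounded members of $\mathcal F$. This proves \eqref{R1}.

\smallskip
\noindent{\it Step 3. Gluing.}

Let $\delta_w=(r_w+|(X_w-X_{w'})(x_w)|)/r_{w'}$, which tends to zero. Since $\mu_n(M)\le C$, the pigeonhole principle gives radii $s_w\in[\delta_w^{1/2}r_{w'},\delta_w^{1/4}r_{w'}]$ with
\begin{equation}\label{sw}
\mu_n\big(B_{4s_w}(x_w)\setminus B_{s_w/4}(x_w)\big)\to0,\qquad r_w/s_w\to0,\qquad s_w/r_{w'}\to0 .
\end{equation}
Fix a smooth function $\zeta$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. With $\zeta_w(z)=\zeta(|z-x_w|/s_w)$, set
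\[
X=\sum_{w\ne0}\zeta_w(X_w-X_{w'}),\qquad\sigma=\sigma_0+\sum_{w\ne0}\zeta_w(\sigma_w-\sigma_{w'}).
\]
For large $n$ we have $(X,\sigma)=(X_v,\sigma_v)$ on $W_v(T)$, and $X=X_{w'}+\zeta_w(X_w-X_{w'})$ on $A_w(T)$. By the choice of $s_w$,
\begin{equation}\label{diff}
X_w-X_{w'}=(\rho_w-\rho_{w'})(z-x_w)+o(s_w),
\end{equation}
where the error is a constant vector. Hence $|\nabla X|+|\sigma|\le C$ on $M$, and $|X-X_w|\le C|z-x_w|$ on $A_w(T)$.

We apply Proposition \ref{var} to $X$, $\sigma$ and $\dot H$. Note that $Z$ and $\nabla\sigma$ vanish outside the disjoint annuli $\Omega_w=\{s_w\le|z-x_w|\le2s_w\}$.

\smallskip
\noindent{\it Step 4. The limit of \eqref{id}.}

We first show that the right side tends to zero. By \eqref{dots},
\[
\int_{W_v(T)}|\kappa|e^{2u}=2|\rho_v+\sigma_v|\,b_v^4\int_{W_v(T)}e^{2u_v}dy\to0 .
\]
With \eqref{nn} and $|\kappa|\le C$, this gives $\int_M|\kappa|e^{2u}\to0$. Therefore also
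\[
\int_M|\kappa|e^u|\psi||\eta|\le\|e^{u/2}\psi\|_2\,\|\eta\|_4\Big(\int_M\kappa^4e^{2u}\Big)^{1/4}\to0 .
\]
On $W_v(T)$ we have $R=R_v$, so by \eqref{R1}
\[
\int_{W_v(T)}e^u|R|^2=\int_{W_v(T)}e^{u_v}|\dot H_v|^2dy\to0 .
\]
On $A_w(T)$, with $r=|z-x_w|$, Lemma \ref{harm} and \eqref{R2} give
\[
|R|\le|R_w|+C(r|\nabla H|+|H|)\le CN(x_w,r).
\]
By \eqref{grad}, $u$ has bounded oscillation on the circles in this neck. Hence $\int_{A_w(T)}e^u|R|^2\le C\int_{A_w(T)}e^u|H|^2$. Letting $n\to\infty$ and then $T\to\infty$ in \eqref{nn}, we get $\int_Me^u|R|^2\to0$, and so $\int_Me^u\la\psi,R\ra\to0$. Finally, $\int_{\Omega_w}|\eta||\nabla\eta|\to0$ by \eqref{sw} and Lemma \ref{reg}.

For the left side, use the coordinate $y=(z-x_w)/s_w$ on $\Omega_w$. By \eqref{diff},
\[
Z_{ij}=(\rho_w-\rho_{w'})\,|y|\,\zeta'(|y|)\Big(\frac{y_iy_j}{|y|^2}-\frac12\delta_{ij}\Big)+o(1).
\]
Proposition \ref{slope} b) and $\int_1^2\zeta'=-1$ now give
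\begin{align*}
\int_{\Omega_w}\nabla u\cdot\nabla\sigma&=2\pi a_w(\sigma_w-\sigma_{w'})+o(1),\\
\int_{\Omega_w}Z_{ij}\partial_iu\,\partial_ju&=\pi a_w^2(\rho_{w'}-\rho_w)+o(1).
\end{align*}
So in the limit \eqref{id} becomes
\[
2\chi\lim\sigma_0+\sum_{w\ne0}\Gamma_w=0 .
\]
Since $\chi\le0$, all terms are nonnegative by \eqref{dots} and \eqref{gain}. The tree has a vertex $w\ne0$ without children, and for it $\Gamma_w>0$ by Proposition \ref{slope} c). This contradiction proves i).

\smallskip
\noindent{\it Step 5. The sphere.}

Here $\cH=0$ and $\psi=\eta$, so one could appeal to \cite{JWZZ}. We give a direct argument. Identify $M$ conformally with $\Sph^2\subset\R^3$. By Hersch's lemma \cite{He}, a conformal transformation moves the center of mass of $e^{2u_n}dv$ to the origin. Build the tree for this normalized sequence, and suppose $S_0\neq\emptyset$.

Choose $s_w$ satisfying \eqref{sw} and apply \eqref{poho} on $\partial B_{s_w}(x_w)$. The right side tends to zero by Lemma \ref{reg}. By Proposition \ref{slope} b), we get $(1-a_w)^2=1$, so $a_w\in\{0,2\}$. In particular $a_w=2$ if $w$ has no children.

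Suppose that $v$ has $k\ge1$ children, all with $a_w=2$. By Proposition \ref{slope} a), $e^{2u_v^\infty}$ is not integrable near $S_v$, so $b_v^\infty=0$. Then the integrals of $e^{2u}$ and $e^u|\eta|^2$ over $W_v(T)$ tend to zero. By \eqref{nn} and \eqref{GB}, it follows that $a_v=2k$ if $v\ne0$, and $\chi=2k$ if $v=0$. In both cases $k=1$, and $a_v=2$ if $v\ne0$. By induction towards the root, $S_0$ is a single point and $b_0^\infty=0$. So all the area, which is at least $c$, concentrates at one point. This contradicts the normalization and proves ii).
\end{proof}

\begin{rem}
By \eqref{GB} and H\"older's inequality, a bound on $\int e^u|\psi|^2$ or on $\int|\psi|^4$ implies a bound on the area. These three integrals are conformally invariant. So by Theorem \ref{main}, a bound on any one of them bounds the other two.
\end{rem}

\begin{rem}
Some bound is needed. On a flat torus with any spin structure, $\D$ has eigenspinors of constant length (plane waves) with eigenvalues $-\lambda_n\to-\infty$. Normalize them by $|\psi_n|^2=2\lambda_n$. Then $(\log\lambda_n,\psi_n)$ solves \eqref{SL} and blows up at every point.
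\end{rem}

\section{Varying Metrics}

Let $g_n\to g$ in $C^\infty$, with the spin structure fixed. Under the standard identification of the spinor bundles, the coefficients of $\D_n=\D_{g_n}$ converge smoothly, and so the eigenvalues converge. In particular $h$ is upper semicontinuous. Its parity does not depend on the metric \cite{A2}.

\begin{thm}\label{stable}
Let $\gamma\ge1$. Assume that $h(g)=0$, or that $h(g)=1$ and the holomorphic section of $L$ has no multiple zero. This always holds if $\gamma\le2$. If $g_n\to g$ in $C^\infty$ and $(u_n,\psi_n)$ are solutions on $(M,g_n)$ with bounded area, then a subsequence converges in $C^\infty$.
\end{thm}

\begin{proof}
For $\gamma=1,2$ the degree of $L$ is $0$ or $1$, which gives the hypothesis. By semicontinuity and parity, $h(g_n)=h(g)$ for large $n$. Hence the nonzero eigenvalues of $\D_n$ stay away from zero, and the kernels converge smoothly. So Lemma \ref{basic} holds with uniform constants. We use holomorphic charts $z_n$ for $g_n$ that converge smoothly to charts for $g$.

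If $h(g)=1$, we choose these charts as follows. Let $s_n\to s\ne0$ be holomorphic sections, so that the $s_n^2$ are holomorphic $1$-forms. Let $s$ vanish to order $k\in\{0,1\}$ at $p$. Put $p_n=p$ if $k=0$, and let $p_n$ be the unique zero of $s_n$ near $p$ if $k=1$. Near $p$, take for $z_n$ a fixed large multiple of $(\int_{p_n}s_n^2)^{1/(2k+1)}$. Then $s_n$ is represented by $\beta z^k$, with $\beta$ independent of $n$. Identify $\ker\D_n$ with $\C^2$ by means of $s_n$. The representatives of harmonic spinors in the charts are now independent of $n$.

Thus Lemmas \ref{harm}, \ref{reg} and \ref{neck} hold uniformly. In Section \ref{tree} we flatten $g_n$ near $S_0$ by conformal factors that converge smoothly. The family $\mathcal F$ in Step 1 involves harmonic spinors only through their coordinates and their representatives in the charts. It is therefore independent of $n$, and Lemma \ref{res} applies. The rest of the proof of Theorem \ref{main} i) is unchanged.
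\end{proof}

In every genus $\gamma\ge3$ there are spin surfaces with $h(g)\ge2$. One may take a hyperelliptic surface with a Weierstrass point $p$ and $L=\mathcal O((\gamma-1)p)$.

\begin{thm}\label{unstable}
If $h(g)\ge2$, there are metrics $g_n\to g$ in $C^\infty$ and solutions $(u_n,\psi_n)$ of \eqref{SL} on $(M,g_n)$ with $\int_Me^{2u_n}\to0$ and $\int_M|\psi_n|^4\to\infty$.
\end{thm}

\begin{proof}
The hypothesis implies $\gamma\ge3$, so $\chi<0$. Metrics with $h\le1$ are dense in $C^\infty$ \cite{Ma,ADH}. Choose such metrics $g_n\to g$. All integrals below refer to $g_n$.

Exactly $2h(g)$ eigenvalues of $\D_n$ tend to zero, and not all of them vanish. Let $E_n$ be the span of their eigenspinors, and let $\epsilon_n>0$ be their largest absolute value. The spectrum is symmetric, so $-\epsilon_n$ is an eigenvalue. Let $G$ be the inverse of $\D_n$ on $E_n^\perp$, extended by zero on $E_n$. Uniformly in $n$, the operator $G:L^{4/3}\to L^4$ is bounded, and $\|\phi\|_\infty\le C\|\phi\|_2$ on $E_n$.

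If $\|e^u\|_2$ is small, then $P_u=(1+Ge^u)^{-1}$ exists on $L^4$ as a Neumann series. Define a symmetric form on $E_n$ by
\[
B_u(\phi,\phi')=\int\la\D_n\phi,\phi'\ra+\int e^u\la P_u\phi,\phi'\ra .
\]
For $\psi=P_u\phi$ we have $\psi=\phi-G(e^u\psi)$. So $(\D_n+e^u)\psi$ lies in $E_n$, and it vanishes exactly when $B_u(\phi,\cdot)=0$. Differentiating $e^uP_u$ gives
\begin{equation}\label{dB}
\frac d{dt}\Big|_{t=0}B_{u+t\varphi}(\phi,\phi)=\int\varphi\,e^u|P_u\phi|^2 .
\end{equation}

Let $\bar u$ be the mean of $u$. We minimize $J(u)=\int(\frac12|\nabla u|^2+K_{g_n}u-e^{2u})$ over all $(u,\phi)\in W^{1,2}\times E_n$ with
\[
\|\nabla u\|_2\le R_0,\qquad\bar u\le-L_0,\qquad\|\phi\|_2=1,\qquad B_u(\phi,\phi)\le0 .
\]
The constants $C$ below are independent of $n$, $R_0$ and $L_0$. By the inequalities of Jensen and Poincar\'e, $\int e^u|\phi|^2\ge e^{\bar u-C\|\nabla u\|_2}$. By the Moser--Trudinger inequality, $\|e^u\|_2\le C(R_0)e^{\bar u}$. Given $R_0$, we can thus fix $L_0$ so large that $P_u$ is defined, $\int e^{2u}\le1$, and
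\[
\Big|\int e^u\la P_u\phi-\phi,\phi\ra\Big|\le C\|e^u\|_2^2\le\frac12\int e^u|\phi|^2 .
\]
For admissible pairs it follows that $\frac12\int e^u|\phi|^2\le\epsilon_n$. Hence
\begin{equation}\label{mean}
\bar u\le\log(2\epsilon_n)+C\|\nabla u\|_2,
\end{equation}
and, as $\chi<0$,
\begin{align*}
J(u)&\ge\tfrac12\|\nabla u\|_2^2-C\|\nabla u\|_2-1+2\pi\chi\bar u\\
&\ge\tfrac12\|\nabla u\|_2^2-C\|\nabla u\|_2-C+2\pi\chi\log\epsilon_n .
\end{align*}
For large $n$, the constant $u=\log\epsilon_n$ together with a unit eigenspinor for $-\epsilon_n$ is admissible, and it has $J\le2\pi\chi\log\epsilon_n$.

Minimizing sequences are bounded in $W^{1,2}$, and $u\mapsto e^u$ takes weakly convergent sequences to convergent ones in $L^2$. So there is a minimizer $(u_n,\phi_n)$, and it satisfies $\|\nabla u_n\|_2\le C$. Fix $R_0$ larger than this constant. By \eqref{mean}, $\bar u_n\to-\infty$. Thus the first two constraints are inactive for large $n$, and $\int e^{2u_n}\to0$.

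Adding a positive constant to $u_n$ decreases $J$. Hence $B_{u_n}$ takes no negative value on $E_n$, and therefore $B_{u_n}(\phi_n,\cdot)=0$. So $\tilde\psi_n=P_{u_n}\phi_n\ne0$ solves the Dirac equation. By \eqref{dB} and the Lagrange multiplier rule, there is $t_n\in\R$ with
\[
-\Delta u_n+K_{g_n}-2e^{2u_n}+t_ne^{u_n}|\tilde\psi_n|^2=0 .
\]
Integrating shows that $t_n>0$. So $u_n$ and $\psi_n=\sqrt{t_n}\,\tilde\psi_n$ form a weak, hence smooth, solution of \eqref{SL}. Finally \eqref{GB} gives
\[
2\pi|\chi|\le\int e^{u_n}|\psi_n|^2\le\Big(\int e^{2u_n}\Big)^{1/2}\Big(\int|\psi_n|^4\Big)^{1/2},
\]
so $\int|\psi_n|^4\to\infty$.
\end{proof}

\begin{rem}
For varying metrics in positive genus, the one case that we leave open is $h(g)=1$ with a multiple zero. For a fixed metric this case is covered by Theorem \ref{main}.
\end{rem}

\begin{thebibliography}{JWZZ}
\bibitem[ADH]{ADH} B. Ammann, M. Dahl and E. Humbert, Surgery and harmonic spinors, Adv. Math. 220 (2009), 523--539.
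\bibitem[A1]{A1} M. F. Atiyah, Resolution of singularities and division of distributions, Comm. Pure Appl. Math. 23 (1970), 145--150.
\bibitem[A2]{A2} M. F. Atiyah, Riemann surfaces and spin structures, Ann. Sci. \'Ecole Norm. Sup. (4) 4 (1971), 47--62.
\bibitem[BiM]{BiM} E. Bierstone and P. D. Milman, Semianalytic and subanalytic sets, Publ. Math. IH\'ES 67 (1988), 5--42.
\bibitem[BM]{BM} H. Brezis and F. Merle, Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions, Comm. Partial Differential Equations 16 (1991), 1223--1253.
\bibitem[HZ]{HZ} M. Han and C. Zhou, On the super-Liouville equations on the sphere, arXiv:2509.16712.
\bibitem[He]{He} J. Hersch, Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes, C. R. Acad. Sci. Paris S\'er. A 270 (1970), 1645--1648.
\bibitem[Hir]{Hir} H. Hironaka, Resolution of singularities of an algebraic variety over a field of characteristic zero I, II, Ann. of Math. 79 (1964), 109--326.
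\bibitem[Hit]{Hit} N. Hitchin, Harmonic spinors, Adv. Math. 14 (1974), 1--55.
\bibitem[JWZ]{JWZ} J. Jost, G. Wang and C. Zhou, Super-Liouville equations on closed Riemann surfaces, Comm. Partial Differential Equations 32 (2007), 1103--1128.
\bibitem[JWZZ]{JWZZ} J. Jost, G. Wang, C. Zhou and M. Zhu, Energy identities and blow-up analysis for solutions of the super Liouville equation, J. Math. Pures Appl. 92 (2009), 295--312.
\bibitem[JZZ]{JZZ} J. Jost, C. Zhou and M. Zhu, Vanishing Pohozaev constant and removability of singularities, J. Differential Geom. 111 (2019), 91--144.
\bibitem[LZ]{LZ} L. Liu and M. Zhu, Super-Liouville equation with a Dirichlet-chiral boundary, arXiv:2609.29196.
\bibitem[Ma]{Ma} S. Maier, Generic metrics and connections on Spin- and Spin$^c$-manifolds, Comm. Math. Phys. 188 (1997), 407--437.
\bibitem[MRS]{MRS} A. Malchiodi, M. Rupflin and B. Sharp, {\L}ojasiewicz inequalities near simple bubble trees, arXiv:2007.07017.
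\bibitem[P]{P} T. H. Parker, Bubble tree convergence for harmonic maps, J. Differential Geom. 44 (1996), 595--633.
\end{thebibliography}
\end{document}
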